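\documentclass[12pt]{article}
\usepackage[british]{babel}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\nil}{\mathbf 0}
\newcommand{\In}{\mathsf{in}\,}
\newcommand{\Out}{\mathsf{out}\,}
\newcommand{\Open}{\mathsf{open}\,}
\newcommand{\get}{\mathsf{get}\,}
\newcommand{\gen}{\mathsf{gen}\,}
\newcommand{\test}{\mathsf{test}}
\newcommand{\try}{\mathsf{try}}
\newcommand{\res}[1]{(\nu #1)}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\cf}[1]{\langle #1\rangle}
\newcommand{\job}[1]{\xrightarrow{\,#1\,}}
\newcommand{\To}{\Rightarrow}
\newcommand{\A}{\mathfrak A}
\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\nm}[1]{\mathit{#1}}
\newcommand{\congf}{\cong_{\mathrm f}}
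\newcommand{\simeqf}{\simeq_{\mathrm f}}
\newcommand{\congl}{\cong_{\mathrm l}}

\title{The Semantic Theory of Finite Mobile Ambients\\ is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known fully abstract bisimulations for \emph{Mobile Ambients} quantify over arbitrary processes, and this stands in the way of their mechanisation. We prove that the obstacle lies in the equivalence itself. From each first-order sentence we compute two \emph{replication-free} terms of the pure calculus that are reduction barbed congruent if and only if the sentence has no computable model. Hence the congruence is undecidable, and \emph{not even arithmetical}, on finite terms. When contexts are also required to be finite, it is $\Pi^0_1$-complete. It follows that finite ambients have no complete effective axiomatisation, and no effective image-finite labelled semantics that is fully abstract.
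\end{abstract}

\section{Introduction}

Mobile systems are nested: an application runs in a phone, the phone lies in a room, and the room belongs to a house. The reference calculus for such systems is Cardelli and Gordon's \emph{Mobile Ambients}~\cite{CG00}, where locations form a tree that changes as they move. Merro and Zappa Nardelli~\cite{MZ05} characterised its standard contextual equivalence, \emph{reduction barbed congruence}~\cite{HY95}, by a labelled bisimilarity. That bisimilarity is higher-order: some of its clauses range over all the processes that an observer might supply.

This has influenced later designs. In their calculus CaIT for the Internet of Things, Castiglioni, Lanotte and Merro~\cite[Sec.~2.3]{CLM15} considered a tree topology desirable. They nevertheless chose a flat one, in order to have a first-order proof method that could be mechanised. Was the choice forced? A quantification over processes can sometimes be removed: in the higher-order $\pi$-calculus it can be replaced by a fixed test~\cite{San96}.

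The natural place to ask the question is the \emph{finite} calculus, which has no replication. There every reduction consumes a prefix and no code is ever copied. Any difficulty must therefore come from the observers. In finite CCS and in the finite $\pi$-calculus they cause none, and the equivalence is decidable. To our knowledge, the question has not been settled for ambients.

An example shows what nesting adds. Suppose a home hub admits three untrusted applications into three private compartments. It lets each application fill two parcels, and seals them. It then brings the parcels together in pairs, one pair for each two applications, and reads a yes/no answer from each meeting. The hub performs a bounded number of steps and understands nothing of the parcels. Yet the answers are constrained. If $a_1,a_2,a_3$ denote what the applications have packed, then the first answer depends only on $(a_1,a_2)$, the second on $(a_2,a_3)$, and the third on $(a_1,a_3)$. Whoever wrote the applications has thus defined three binary relations, on sets of unbounded size. Can a finite hub check that these relations satisfy a given first-order sentence?

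We show that it can. Our main result (Thm.~\ref{thm:main}) turns a sentence $\varphi$ into finite terms $P_\varphi$ and $Q_\varphi$ such that
\begin{itemize}
\item some context distinguishes them exactly when $\varphi$ has a \emph{computable} model;
\item some finite context distinguishes them exactly when $\varphi$ has a \emph{finite} model.
\end{itemize}
Consequently, every arithmetical statement is equivalent to an equation between two finite ambient terms, and the equation can be computed from the statement. This rules out decision procedures, complete effective proof systems, and fully abstract translations into effective image-finite calculi. In this precise sense, a semantic theory like that of CaIT cannot be had for ambients.

The main difficulty is that an observer need not follow any convention for representing data. It may be nondeterministic, diverge, or change its mind between two questions. We must extract a structure from \emph{every} observer that distinguishes the two terms. For this we use finitely many \emph{audits}, each of bounded length.

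\paragraph*{Outline}
Sec.~\ref{sec:calc} recalls the calculus. Sec.~\ref{sec:lab} builds a finite laboratory for running foreign code. Sec.~\ref{sec:struct} relates the code that passes the audits to computable structures. Sec.~\ref{sec:main} contains the main theorem and its consequences, and Sec.~\ref{sec:conc} discusses earlier work. The longer proofs are in the Appendix.

\section{The calculus}
\label{sec:calc}

We use the pure ambient calculus with replicated prefixes, as in~\cite{MZ05}:
\[
P,Q ::= \nil \;\big|\; P\,|\,Q \;\big|\; \res nP \;\big|\; n[P] \;\big|\; \mu.P \;\big|\; {!\mu.P}
\qquad\quad
\mu ::= \In n \;\big|\; \Out n \;\big|\; \Open n .
\]
Trailing occurrences of $\nil$ are omitted. Terms $\mu.P$ and $!\mu.P$ are \emph{threads}. The threads \emph{of} an ambient $n[P]$ are those at the top level of $P$. A \emph{system} is a process with no thread at its top level. A process or context is \emph{finite} if it contains no replication.

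\subsection{Reduction semantics}

Structural congruence, $\equiv$, is the least congruence that includes $\alpha$-conversion, makes parallel composition a commutative monoid with unit $\nil$, and satisfies the first five laws of Tab.~\ref{tab:red}. Reduction, $\to$, is the closure of the last three rules under $\equiv$, parallel composition, restriction and ambients. We work up to $\equiv$. We write $\To$ for the reflexive and transitive closure of $\to$, and call $P'$ a \emph{derivative} of $P$ if $P\To P'$.

\begin{table}[t]
\hrule
\[
\begin{array}{c}
\res n\nil\equiv\nil \qquad \res n\res{n'}P\equiv\res{n'}\res nP \qquad {!\mu.P}\equiv\mu.P\mid{!\mu.P}\\[3pt]
\res n(P\mid Q)\equiv P\mid\res nQ\ \text{ if } n\notin\mathrm{fn}(P)\qquad
\res n\,n'[P]\equiv n'[\res nP]\ \text{ if } n\neq n'\\[8pt]
n[\In n'.P\mid Q]\mid n'[R]\;\to\; n'[\,n[P\mid Q]\mid R\,]\\[3pt]
n'[\,n[\Out n'.P\mid Q]\mid R\,]\;\to\; n[P\mid Q]\mid n'[R]\\[3pt]
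\Open n.P\mid n[Q]\;\to\; P\mid Q
\end{array}
\]
\hrule
\caption{Structural congruence and reduction}
\label{tab:red}
\end{table}

The relation $\To$ is computably enumerable. A finite process has finitely many derivatives, and they can be computed.

\subsection{Behavioural equivalence}

A process $P$ has the \emph{barb} $n$, written $P{\downarrow_n}$, if $P\equiv\res{\tilde n}(n[Q]\mid R)$ with $n\notin\tilde n$. It has the \emph{weak barb} $n$, written $P{\Downarrow_n}$, if some derivative has the barb $n$.

\begin{definition}
A symmetric relation $\R$ is a \emph{barbed bisimulation} if, whenever $P\R Q$,
\begin{itemize}
\item $P{\downarrow_n}$ implies $Q{\Downarrow_n}$;
\item $P\to P'$ implies $Q\To Q'$ for some $Q'$ with $P'\R Q'$.
\end{itemize}
We write $\approx$ for the largest one, and call processes related by it \emph{bisimilar}. \emph{Reduction barbed congruence}, $\cong$, is the largest barbed bisimulation preserved by all contexts.
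\end{definition}

The definition of $\approx$ makes sense for any states equipped with reductions and barbs. We write $\congf$ for the reduction barbed congruence of the finite calculus, where both processes and contexts are finite.

Our results do not depend on how contexts are brought into the definition. Let $P\simeq Q$ mean that $P\mid O\approx Q\mid O$ for all systems $O$, and let $P\simeqf Q$ mean the same for all finite systems $O$. On finite processes,
\[
{\cong}\subseteq{\simeq}\subseteq{\simeqf}\qquad\text{and}\qquad{\cong}\subseteq{\congf}\subseteq{\simeqf}.
\]
The barbed congruence of Milner and Sangiorgi~\cite{MS92} lies between $\cong$ and $\simeq$.

A context is \emph{linear} if it has a single hole, which is not under a replication. We need a weak form of the context lemma of~\cite{MZ05}.

\begin{lemma}
\label{lem:linear}
Every barbed bisimulation preserved by linear contexts is contained in $\cong$.
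\end{lemma}

\section{A laboratory for foreign code}
\label{sec:lab}

Sentences are first-order, with equality and with relation symbols of positive arity. Structures are nonempty. Fix a sentence $\varphi$. By passing to prenex form and adding dummy variables, we may assume that $\varphi=\psi_{m+1}$, where
\[
\psi_1(x_1,\dots,x_m)\text{ is quantifier-free},\qquad \psi_{i+1}=\exists x_i\,\neg\psi_i\quad(1\le i\le m).
\]
We may also assume that $m$ is at least three times the largest arity, counting equality as binary.

An \emph{atom} $\alpha$ is any atomic formula built from $x_1,\dots,x_m$, equality and the symbols of $\varphi$. A \emph{diagram} $\Delta$ is a map from atoms to $\{0,1\}$. It is \emph{consistent} if it gives the truth values of the atoms under some assignment in some structure. Consistency is decidable, since structures of size at most $m$ suffice.

\subsection{Ports and rooms}

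The laboratory has a \emph{site} for each $i\in\{1,\dots,m\}$, where a value for $x_i$ is generated, and a site for each atom, where that atom is tested. Code travels through \emph{ports}, ranged over by $\pi$. Site $i$ has one input port, also called $i$. For each atom $\alpha$ containing $x_i$ there is a port $i\alpha$, which is an output of site $i$ and an input of site $\alpha$.

The private names of the laboratory are called \emph{keys}. They are $k,w,t,d$, a name $r_\lambda$ for each site $\lambda$, and a name $b_\pi$ for each port $\pi$. We write $\tilde k$ for the list of keys. The names $p_\pi$, $s_\pi$, $\nm{run}$, $\nm{go}$, $v_0$, $v_1$ and $o_0,\dots,o_{m+1}$ are public. A \emph{guest} is any process with no free key.

\begin{table}[t]
\hrule
\[
\begin{array}{rcl}
\nm{Car}_\pi &=& p_\pi[\,\In b_\pi.\,t[\Out p_\pi]\,]\\[2pt]
\nm{Box}_\pi(\mu) &=& b_\pi[\,\Open t.\,\mu.(d[\Out b_\pi]\mid\In r_\lambda)\,]\qquad(\pi\text{ an input of }\lambda)\\[2pt]
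\get\pi.P &=& \Open b_\pi.\,\Open p_\pi.\,\Open s_\pi.P\\[8pt]
\nm{Room}(\gen i) &=& r_i\big[\get i.\big(\nm{run}[\,]\mid\prod_\alpha\nm{Car}_{i\alpha}\mid\Open\nm{go}.\prod_\alpha\nm{Box}_{i\alpha}(\Out r_i)\big)\big]\\[3pt]
\nm{Room}(\test(\alpha,e)) &=& r_\alpha\big[\get\pi_1.\cdots.\get\pi_h.\big(\nm{run}[\,]\mid\Open v_e.\,d[\Out r_\alpha]\big)\big]\\[8pt]
\enc{o} &=& w[\,\Out k.\,o[\Out w]\,]\\[2pt]
\enc{\bigoplus_j c_j} &=& \res q\big(q[\,]\mid\prod_j\Open q.\enc{c_j}\big)\\[3pt]
\enc{\try(J,c,A)} &=& \nm{Room}(J)\mid\res q\big(q[\,]\mid(\Open d.)^{|J|}\,\Open q.\enc c\mid\Open q.\enc A\big)\\[8pt]
\nm{Lab}(c) &=& \res{\tilde k}\big(\prod_{i=1}^m(\nm{Car}_i\mid\nm{Box}_i(\In k))\mid k[(\Open d.)^m\enc c]\big)
\end{array}
\]
\hrule
\caption{The laboratory. The products over $\alpha$ range over the atoms containing $x_i$, and $\pi_1,\dots,\pi_h$ are the inputs of site $\alpha$.}
\label{tab:lab}
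\end{table}

The components are given in Tab.~\ref{tab:lab}. We call the top level of the ambient $k$ the \emph{corridor}. A port consists of a public \emph{carrier}, which guests can enter, and a private \emph{box}, which they cannot leave.

\begin{example}
A guest $n[\In p_i.G]$ can be admitted as follows:
\[
n[\In p_i.G]\mid\nm{Car}_i\mid\nm{Box}_i(\In k)\mid k[U]\;\To\;k\big[\,U\mid d[\,]\mid b_i[\,p_i[n[G]]\mid\In r_i\,]\,\big].
\]
The \emph{signal} $d[\,]$ reports the arrival. The box then waits until a room $r_i$ is created.
\end{example}

A \emph{parcel} at an input $\pi$ of site $\lambda$ is a term $b_\pi[G\mid\In r_\lambda]$, where $G$ is a guest system. A \emph{store} $S$ is a parallel composition of parcels at distinct ports, possibly under restrictions of names other than keys. We require that it never has parcels at both $i$ and $i\alpha$. A parcel $z_i$ at port $i$ is a \emph{seed}. An \emph{initial store} has the form $z_1\mid\dots\mid z_m$.

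A \emph{job} $J$ is either $\gen i$, at site $i$, or $\test(\alpha,e)$ with $e\in\{0,1\}$, at site $\alpha$. It is complete when it has produced $|J|$ signals, where $|\gen i|$ is the number of outputs of site $i$ and $|\test(\alpha,e)|=1$.

\begin{definition}
\label{def:job}
Let $S$ have parcels at all inputs of the site $\lambda$ of $J$. We write $S\job JS'$ if
\[
\nm{Room}(J)\mid S\;\To\;\res{\tilde n}(r_\lambda[G]\mid Z)\mid\underbrace{d[\,]\mid\dots\mid d[\,]}_{|J|}
\]
for a guest $G$ and a composition of parcels $Z$ such that $S'=\res{\tilde n}Z$. We put
\[
D(z_i)=\{u: z_i\job{\gen i}u\},\qquad
\nm{val}(\alpha,S)=\{e: S\job{\test(\alpha,e)}S'\text{ for some }S'\}.
\]
\end{definition}

A member of $D(z_i)$ is an \emph{element of sort $i$}. It has one parcel for each atom containing $x_i$. A \emph{script} $\xi$ is a nonempty sequence of jobs, and $\job\xi$ is the composition of their relations. We say that $\xi$ \emph{can be completed} from $S$ if $S\job\xi S'$ for some $S'$.

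\begin{lemma}[Independence]\
\label{lem:indep}
\begin{enumerate}
\item $z_i\mid S\job{\gen i}S''$ if and only if $S''\equiv u\mid S'$ with $u\in D(z_i)$ and $S\To S'$.
\item The set $\nm{val}(\alpha,S)$ depends only on the parcels at the inputs of $\alpha$. A script of tests $\test(\alpha_j,e_j)$ on distinct atoms can be completed from $S$ if and only if $e_j\in\nm{val}(\alpha_j,S)$ for all $j$.
\item The relation $\job J$ absorbs $\To$ on both sides. Thus $D(z)$ is closed under reduction, and $D(z)$ and $\nm{val}(\alpha,S)$ can only shrink when $z$ and $S$ reduce.
\end{enumerate}
\end{lemma}

\subsection{Controllers}

The corridor is run by a \emph{controller}, where $o$ ranges over $o_0,\dots,o_{m+1}$:
\[
c ::= o \;\big|\; \textstyle\bigoplus_j c_j \;\big|\; \try(J,c,A)
\qquad\qquad
A ::= o \;\big|\; \textstyle\bigoplus_j A_j .
\]
The controller $o$ emits the barb $o$, and $\bigoplus$ is a finite internal choice. Nested choices are not flattened. The controller $\try(J,c,A)$ starts $J$ and may continue as $c$ once $J$ is complete. Until it does so, it may give up and become $A$. For scripts we put $\try(J;\xi,c,A)=\try(J,\try(\xi,c,A),A)$.

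Controllers of the form $A$ are \emph{constants}. We also regard them as states in their own right: $o$ has the barb $o$ and no reduction, while $\bigoplus_jA_j$ has no barb and reduces to each $A_j$.

A running laboratory is a process
\[
\cf{c,S}=\res{\tilde k}\,k[\,\enc c\mid S\,].
\]
We only consider those in which, along each branch of $c$, every job finds parcels at all its inputs. Since jobs consume their inputs, no site is then visited twice.

The \emph{exits} of $\cf{\bigoplus_jc_j,S}$ are the processes $\cf{c_j,S'}$ with $S\To S'$. The exits of $\cf{\try(J,c,A),S}$ are $A$ and the processes $\cf{c,S'}$ with $S\job JS'$. In both cases a derivative is \emph{pending} if the outermost token $q[\,]$ has not been consumed.

\begin{lemma}[Confinement]\
\label{lem:conf}
\begin{enumerate}
\item Every derivative of $\cf{c,S}$ has one of the forms
\[
\res{\tilde k}k[U],\qquad\res{\tilde k}(k[U]\mid w[o[\Out w]]),\qquad o[\,]\mid\res{\tilde k}(k[U]\mid w[\,]),
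\]
where all threads of $k$ start with $\mathsf{open}$. In the last two cases nothing else ever leaves $k$, so the derivative is bisimilar to $o$.
\item $\cf{A,S}\approx A$ for every constant $A$.
\item The reducts of $\cf{\bigoplus_jc_j,S}$ are the $\cf{\bigoplus_jc_j,S'}$ with $S\to S'$ and, for each $j$, a process bisimilar to $\cf{c_j,S}$.
\item Each pending derivative of $\cf{\try(J,c,A),S}$ has no barb, and has a reduct bisimilar to $A$. All its reducts are pending or bisimilar to exits. Every exit is reached in this way, up to $\approx$.
\end{enumerate}
\end{lemma}

All that a context can do to a laboratory is to supply an initial store, or to prevent it from starting.

\begin{proposition}
\label{prop:context}
If $\cf{c,S}\approx\cf{c',S}$ for all initial stores $S$, then $\nm{Lab}(c)\cong\nm{Lab}(c')$. If this holds for all finite initial stores, then $\nm{Lab}(c)\congf\nm{Lab}(c')$.
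\end{proposition}

\subsection{Truth values}

We represent truth and falsity by a different pair of constants at each quantifier level. Let $T_0$ be the empty choice, let $F_0=o_0$, and put
\[
T_{i+1}=o_{i+1}\oplus(T_i\oplus F_i),\qquad F_{i+1}=o_{i+1}\oplus T_i .
\]

\begin{lemma}
\label{lem:sep}
No derivative of $T_i$ is bisimilar to $F_i$. Hence $T_i\not\approx F_i$ and $T_i\not\approx T_i\oplus F_i$.
\end{lemma}
\begin{proof}
The constant $T_0$ has no weak barb. For the inductive step, the only derivatives of $T_{i+1}$ with the weak barb $o_{i+1}$ are $o_{i+1}$ and $T_{i+1}$. The first cannot lose this barb, whereas $F_{i+1}$ can. If $T_{i+1}\approx F_{i+1}$, then some derivative of $F_{i+1}$ is bisimilar to $F_i$. It lacks the weak barb $o_{i+1}$, so it is a derivative of $T_i$. This contradicts the inductive hypothesis.
\end{proof}

A job may pass through infinitely many states. The next lemma says that bisimilarity sees at most two.

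\begin{lemma}
\label{lem:search}
Let $X$ be $\cf{\try(J,c,T_i),S}$, or let it be $\cf{\bigoplus_jc_j,S}$ where $\cf{c_1,S'}\approx T_i$ whenever $S\To S'$. Suppose each exit of $X$ is bisimilar to $T_i$, $F_i$ or $T_i\oplus F_i$. Then $X\approx T_i$ if all exits are bisimilar to $T_i$, and $X\approx T_i\oplus F_i$ otherwise.
\end{lemma}
\begin{proof}
Relate a pending derivative to $T_i\oplus F_i$ if it can still take an exit that is not bisimilar to $T_i$, and relate it to $T_i$ otherwise. Add the converse pairs and $\approx$. We check with Lem.~\ref{lem:conf} that this is a barbed bisimulation.

None of the new pairs has a barb. A reduction of a pending state is answered by staying put, or by moving from $T_i\oplus F_i$ to one of its summands. Conversely, every pending state has a reduct bisimilar to $T_i$. This answers the move $T_i\oplus F_i\to T_i$ and all moves of $T_i$. The move $T_i\oplus F_i\to F_i$ is answered through an exit bisimilar to $F_i$ or to $T_i\oplus F_i$.
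\end{proof}

For a finite set $\Xi$ of scripts, define
\[
\nm{Ask}_{i+1}(\Xi,c)=o_{i+1}\oplus\textstyle\bigoplus\big(\{T_i\}\cup\{\try(\xi,c,T_i):\xi\in\Xi\}\big).
\]
With $i$, $\Xi$ and $c$ understood, call a store $S$ \emph{positive} if $S\job\xi S'$ and $\cf{c,S'}\approx F_i$ for some $\xi\in\Xi$ and some $S'$.

\begin{lemma}
\label{lem:ask}
Suppose $\cf{c,S'}$ is bisimilar to $T_i$ or $F_i$ whenever $S\job\xi S'$ with $\xi\in\Xi$.
\begin{itemize}
\item If all derivatives of $S$ are positive, then $\cf{\nm{Ask}_{i+1}(\Xi,c),S}\approx T_{i+1}$.
\item If $S$ is not positive, then $\cf{\nm{Ask}_{i+1}(\Xi,c),S}\approx F_{i+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lem.~\ref{lem:indep}(3), the hypotheses pass to all derivatives of $S$. Apply Lem.~\ref{lem:search} along each script, from its last job to its first, and then to the inner choice. On every derivative of $S$, the inner choice is bisimilar to $T_i\oplus F_i$ in the first case and to $T_i$ in the second. Lem.~\ref{lem:conf}(3), applied to the outer choice, gives the result.
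\end{proof}

\subsection{Design choices}

A finite process cannot copy foreign code. This is why each variable has its own seed, and each occurrence of a value its own parcel. The guests themselves must make the copies. Nothing so far forces the parcels of an element to agree, or different seeds to generate the same values. The next section deals with this.

Private ambients are used for isolation. In the higher-order $\pi$-calculus, a received process can always call back to its sender, and this is what makes a fixed test sufficient~\cite{San96}. A guest in a room cannot call anyone. It must answer without knowing what was generated or asked elsewhere.

\section{Observers as structures}
\label{sec:struct}

A structure $\A$ is \emph{computable} if there is a map from $\mathbb N$ onto its domain under which equality and all relations pull back to decidable relations. Finite structures are computable. For infinite ones this is the usual notion, up to isomorphism.

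\subsection{Faithful stores}

Let $S=z_1\mid\dots\mid z_m$ be an initial store, and write $D_i$ for $D(z_i)$. We identify a tuple $\bar u\in D_1\times\dots\times D_m$ with the store $u_1\mid\dots\mid u_m$.

\begin{definition}
The initial store $S$ is \emph{faithful} if the following hold.
\begin{itemize}
\item[(F1)] $D_1\neq\emptyset$.
\item[(F2)] If $i\neq j$, $u\in D_i$ and $z_j\To z'$, then $1\in\nm{val}(x_i{=}x_j,\;u\mid u')$ for some $u'\in D(z')$.
\item[(F3)] $\nm{val}(\alpha,\bar u)\neq\emptyset$ for all atoms $\alpha$ and tuples $\bar u$.
\item[(F4)] For each tuple $\bar u$, every diagram $\Delta$ with $\Delta(\alpha)\in\nm{val}(\alpha,\bar u)$ for all $\alpha$ is consistent.
\end{itemize}
\end{definition}

We do not ask that a test have a unique answer. That could not be checked directly, as a test destroys its parcels. It turns out to be a consequence.

\begin{proposition}[Extraction]
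\label{prop:extract}
For each faithful $S$ there are a computable structure $\A_S$ and maps $u\mapsto[u]$ from the sets $D_i$ to its domain such that:
\begin{enumerate}
\item the only member of $\nm{val}(\alpha,\bar u)$ is the truth value of $\alpha$ at $[u_1],\dots,[u_m]$;
\item if $z_i\To z'$, then $D(z')$ is mapped onto the domain;
\item if $u\in D_i$ and $u\To u'$, then $[u']=[u]$.
\end{enumerate}
If $S$ is finite, so is $\A_S$.
\end{proposition}

\begin{proposition}[Realisation]
\label{prop:realise}
For each computable structure $\A$ there are guests $G_1,\dots,G_m$, each a parallel composition of threads starting with $\mathsf{open}$, such that
\[
S=\textstyle\prod_i b_i[\,p_i[s_i[G_i]]\mid\In r_i\,]
\]
is faithful and $\A_S$ is isomorphic to $\A$. If $\A$ is finite, the $G_i$ can be chosen finite.
\end{proposition}

\subsection{Audits and evaluation}

Write $T=T_{m+1}$ and $F=F_{m+1}$. Let $\nm{all}$ be the script $\gen1;\dots;\gen m$, and let $\nm{check}(\Delta)$ run $\test(\alpha,\Delta(\alpha))$ for all atoms in some fixed order. Put $\nm{Can}(\Xi)=\nm{Ask}_{m+1}(\Xi,F_m)$. By Lem.~\ref{lem:ask}, $\cf{\nm{Can}(\Xi),S}$ is bisimilar to $F$ if no script of $\Xi$ can be completed from $S$. It is bisimilar to $T$ if from each derivative of $S$ some script of $\Xi$ can be completed.

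The \emph{audits} are the following finitely many controllers:
\[
\begin{array}{lll}
\text{(A1)}&\nm{Can}(\{\gen1\})\\[2pt]
\text{(A2)}&\try\big(\gen i,\ \nm{Can}(\{\gen j;\test(x_i{=}x_j,1)\}),\ T\big)&\text{for }i\neq j\\[2pt]
\text{(A3)}&\try\big(\nm{all},\ \nm{Can}(\{\test(\alpha,0),\,\test(\alpha,1)\}),\ T\big)&\text{for each atom }\alpha\\[2pt]
\text{(A4)}&\try\big(\nm{all};\nm{check}(\Delta),\ F,\ T\big)&\text{for each inconsistent }\Delta.
\end{array}
\]

\begin{proposition}
\label{prop:audit}
Let $S$ be an initial store.
\begin{enumerate}
\item If $S$ is not faithful, then $\cf{c,S}$ has a derivative bisimilar to $F$, for some audit $c$.
\item If $S$ is faithful and $S\To S'$, then $\cf{c,S'}\approx T$ for every audit $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If (F1) fails, then (A1) is bisimilar to $F$ on $S$. If (F2) fails for $u$ and $z'$, then by Lem.~\ref{lem:indep} the job $\gen i$ leads to a store containing $u$ and $z'$, from which the inner script of (A2) cannot be completed. If (F3) or (F4) fails for $\bar u$, let $\nm{all}$ lead to $\bar u$. In the first case neither test of $\alpha$ can be completed. In the second, $\nm{check}(\Delta)$ can be completed for an inconsistent $\Delta$. In each case Lem.~\ref{lem:conf}(4) yields a derivative bisimilar to $F$.

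(2) From $S'$, generator jobs and reductions lead only to stores whose $i$-th component is a derivative of $z_i$ or a member of $D_i$. On such stores the occurrences of $\nm{Can}$ in (A1), (A2) and (A3) are bisimilar to $T$, by Prop.~\ref{prop:extract}(2), (F2) and (F3) respectively. By (F4) and Lem.~\ref{lem:indep}(2), the script of (A4) cannot be completed. Now apply Lem.~\ref{lem:search} along the outer scripts.
\end{proof}

The sentence itself is evaluated by the controllers
\begin{align*}
\nm{Eval}_1&=\nm{Ask}_1\big(\{\nm{check}(\Delta):\Delta\text{ makes }\psi_1\text{ true}\},\ F_0\big),\\
\nm{Eval}_{i+1}&=\nm{Ask}_{i+1}\big(\{\gen i\},\ \nm{Eval}_i\big).
\end{align*}

\begin{proposition}
\label{prop:eval}
Let $S$ be faithful and $S\To S'$. Then $\cf{\nm{Eval}_{m+1},S'}$ is bisimilar to $T$ if $\A_S\models\varphi$, and to $F$ otherwise.
\end{proposition}
\begin{proof}
An \emph{$i$-store} is a store $z'_1\mid\dots\mid z'_{i-1}\mid u_i\mid\dots\mid u_m$ with $z_j\To z'_j$ and $u_j\in D_j$. Its \emph{assignment} is $[u_i],\dots,[u_m]$. By Prop.~\ref{prop:extract}(3), its derivatives are $i$-stores with the same assignment. We show by induction that, on an $i$-store, $\nm{Eval}_i$ is bisimilar to $T_i$ if the assignment satisfies $\psi_i$, and to $F_i$ otherwise. By Lem.~\ref{lem:ask} it suffices to show that an $i$-store is positive exactly when its assignment satisfies $\psi_i$.

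From a $1$-store, $\nm{check}(\Delta)$ can be completed exactly when $\Delta$ is the diagram of its assignment, by Lem.~\ref{lem:indep}(2) and Prop.~\ref{prop:extract}(1). This is the base case.

From an $(i+1)$-store, $\gen i$ leads to $i$-stores whose assignments extend the given one. By Prop.~\ref{prop:extract}(2), every extension occurs. By induction the hypothesis of Lem.~\ref{lem:ask} holds, and the store is positive exactly when some extension falsifies $\psi_i$. This is the meaning of $\psi_{i+1}$.
\end{proof}

\section{Undecidability}
\label{sec:main}

Let $\mathcal C$ consist of the audits and $\nm{Eval}_{m+1}$. We define
\[
c_P=\textstyle\bigoplus\mathcal C,\qquad c_Q=\bigoplus(\mathcal C\cup\{F\}),\qquad
P_\varphi=\nm{Lab}(c_P),\qquad Q_\varphi=\nm{Lab}(c_Q).
\]
These are finite systems, computable from $\varphi$. They differ only in that $Q_\varphi$ may report failure without looking at its guests.

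\begin{theorem}[Main theorem]
\label{thm:main}
For every sentence $\varphi$:
\begin{enumerate}
\item $P_\varphi\cong Q_\varphi\iff P_\varphi\simeq Q_\varphi\iff\varphi$ has no computable model;
\item $P_\varphi\congf Q_\varphi\iff P_\varphi\simeqf Q_\varphi\iff\varphi$ has no finite model.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $\varphi$ has no computable model, and let $S$ be an initial store. Either $S$ is not faithful, or $\A_S\not\models\varphi$. By Prop.~\ref{prop:audit}(1) or Prop.~\ref{prop:eval}, $\cf{c_P,S}$ has a derivative bisimilar to $F$. This answers the extra move of $\cf{c_Q,S}$. All other moves of either process can be copied, and reducts of initial stores are initial. So the pairs $(\cf{c_P,S},\cf{c_Q,S})$, with their converses and $\approx$, form a barbed bisimulation. By Prop.~\ref{prop:context}, $P_\varphi\cong Q_\varphi$. If $\varphi$ has no finite model, the same argument on finite stores gives $P_\varphi\congf Q_\varphi$.

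Conversely, let $\A$ be a computable model of $\varphi$. Take $G_1,\dots,G_m$ and $S$ from Prop.~\ref{prop:realise}, and put
\[
O=\textstyle\prod_i s_i[\In p_i.G_i].
\]
This system is finite if $\A$ is. It remains to show that $P_\varphi\mid O\not\approx Q_\varphi\mid O$.

We have $Q_\varphi\mid O\To\cf{c_Q,S}$, and the latter has a reduct bisimilar to $F$. Suppose that $P_\varphi\mid O\To M$ with $M\approx F$. Then $M$ has no barb $s_i$ or $p_i$. The ambient $s_i$ can leave the top level only by entering $p_i$, and $p_i$ only by entering $b_i$. So both have happened, in this order, for every $i$. From then on, the only possible reductions are the remaining steps of the ports and the consumption of their signals. These show no barb and end in $\cf{c_P,S}$. Hence $M$ is bisimilar to a derivative of $\cf{c_P,S}$.

By Props.~\ref{prop:audit}(2) and~\ref{prop:eval}, all exits of $\cf{c_P,S}$ are bisimilar to $T$. So $\cf{c_P,S}\approx T$ by Lem.~\ref{lem:search}. Thus $T$ has a derivative bisimilar to $F$, contradicting Lem.~\ref{lem:sep}.
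\end{proof}

To draw the consequences we use two classical results.
\begin{itemize}
\item Finite satisfiability is $\Sigma^0_1$-complete, and no decidable set separates the finitely satisfiable sentences from the unsatisfiable ones (Trakhtenbrot; see~\cite{BGG97}).
\item The fragment $I\Sigma_1$ of Peano arithmetic is finitely axiomatisable~\cite{HP93}, and each of its computable models is isomorphic to $\mathbb N$ (Tennenbaum's theorem, as extended by McAloon~\cite{McA82}).
\end{itemize}

\begin{corollary}
\label{cor:undec}
On finite systems, every relation between $\cong$ and $\simeqf$ is undecidable. The relation $\congf$ is $\Pi^0_1$-complete.
\end{corollary}
\begin{proof}
Such a relation contains $(P_\varphi,Q_\varphi)$ if $\varphi$ is unsatisfiable, and does not if $\varphi$ has a finite model. The $\Pi^0_1$-hardness of $\congf$ follows from Thm.~\ref{thm:main}(2).

For membership, let $\R_0$ relate all finite processes. Let $P\R_{h+1}Q$ hold if, for every finite context $C$, the processes $C[P]$ and $C[Q]$ have the same weak barbs, and each reduct of one is $\R_h$-related to a derivative of the other. Derivatives form computable finite sets, so these relations are $\Pi^0_1$ uniformly in $h$. They decrease and contain $\congf$. Their intersection is preserved by finite contexts and, again by finiteness, is a barbed bisimulation. So it equals $\congf$.
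\end{proof}

\begin{corollary}
\label{cor:arith}
The set of true sentences of arithmetic many-one reduces to $\cong$ on finite systems, and to every relation between $\cong$ and $\simeq$. None of these relations is arithmetical on finite systems.
\end{corollary}
\begin{proof}
Given an arithmetical sentence $\chi$, let $\varphi$ be the conjunction of $\neg\chi$ with a finite axiomatisation of $I\Sigma_1$. Replace function symbols by their graphs, adding the axioms that these are total functions. Then $\varphi$ has a computable model if and only if $\chi$ is false in $\mathbb N$. Apply Thm.~\ref{thm:main}(1) and Tarski's theorem on the undefinability of truth.
\end{proof}

\begin{corollary}
There are finite systems with $P\congf Q$ but $P\not\simeq Q$. Thus infinite observers are needed to distinguish finite terms.
\end{corollary}
\begin{proof}
Let $\varphi$ describe a linear order with no last element.
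\end{proof}

We can now answer the question of the Introduction. Call a labelled transition system \emph{effective} if its states and labels are coded by numbers and its transition relation is computably enumerable. Call it \emph{image-finite} if each state has finitely many weak derivatives under each label. There may be infinitely many labels.

\begin{corollary}[No effective full abstraction]\
\label{cor:nofa}
\begin{enumerate}
\item Neither $\cong$ nor $\congf$ has a sound and complete computably enumerable proof system on finite systems.
\item There is no computable map $f$ from finite systems to the states of an effective image-finite transition system such that $P\cong Q$ exactly when $f(P)$ and $f(Q)$ are weakly bisimilar.
\end{enumerate}
\end{corollary}
\begin{proof}
By Cors.~\ref{cor:undec} and~\ref{cor:arith}, neither relation is computably enumerable. This gives (1). In an image-finite system, two states fail to be weakly bisimilar exactly when the attacker has a winning strategy that is a finite tree. In an effective system, being such a tree is an arithmetical property of its code. So the map in (2) would make $\cong$ arithmetical on finite systems.
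\end{proof}

\begin{remark}
With finitely many values and locations, the extensional semantics of CaIT is effective. It is also image-finite, because well-timedness bounds its sequences of silent steps, and it is fully abstract~\cite{CLM15}. Hence no computable translation from finite ambients into that calculus, compositional or not, preserves and reflects reduction barbed congruence.
\end{remark}

\section{Conclusions, related and future work}
\label{sec:conc}

We have shown that a finite ambient process can require its observer to exhibit a model of any given first-order sentence. The reason is that private locations can separate foreign code and recombine it under the control of the host. The resulting equivalence on finite terms is at least as hard as true arithmetic.

The equational theory of ambients starts with Gordon and Cardelli~\cite{GC03}, who treat a Morris-style contextual equivalence. Our laboratory rests on the isolation expressed by their perfect firewall equation. After the full abstraction theorem of~\cite{MZ05}, Rathke and Soboci\'nski~\cite{RS08} and Bonchi, Gadducci and Monreale~\cite{BGM10} derived labelled semantics for the finite calculus from its reduction rules. Their labels, too, are instantiated with arbitrary processes.

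The closest negative result on proof methods is due to Lenglet, Schmitt and Stefani~\cite{LSS11}. For the higher-order $\pi$-calculus with passivation and restriction, they show that a large class of test processes cannot yield a normal bisimilarity in the sense of Sangiorgi~\cite{San96}. Cor.~\ref{cor:nofa} concerns a different calculus, and excludes all effective image-finite semantics whatever their tests.

The undecidability results for related process equivalences that we know of place the computation in the terms being compared. Lanese, P\'erez, Sangiorgi and Schmitt~\cite{LPSS11} use the duplication of processes in a higher-order calculus. Hirschkoff, Lozes and Sangiorgi~\cite{HLS08} use replication to show that the equivalence induced by the Ambient Logic is undecidable. That equivalence is strictly finer than barbed congruence, and they prove it decidable on a large restriction-free fragment. In our construction all unbounded computation takes place in the observer. In this respect it resembles Loader's theorem on finitary PCF~\cite{Loa01}, although inequivalence in finitary PCF is semi-decidable.

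Several ingredients have precedents. Charatonik and Talbot~\cite{CT01} applied Trakhtenbrot's theorem to model checking finite ambients against the Ambient Logic with its guarantee operator. There the environment also encodes a structure, but the logic supplies the quantifiers and inspects the environment's syntax. That three independent coordinates suffice for undecidability is familiar from algebraic logic~\cite{Mad80}. The non-arithmeticity of validity in computable models goes back to Vaught~\cite{Vau60}. Register machines have been encoded in pure ambients in~\cite{BZ04,MP05}; the Appendix gives a variant whose numerals can be shipped.

Our results concern the weak, branching-time equivalences of the pure calculus with restriction. They leave open the decidability, on finite terms, of strong barbed congruence, of the equivalence of~\cite{GC03}, and of $\cong$ without restriction. We also do not know whether $\cong$ on finite terms reduces to true arithmetic. For the Internet of Things, the construction suggests studying nested locations that never cut foreign code off from its owner.

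\appendix
\section{Technical Proofs}

\subsection{Proofs of Sec.~\ref{sec:calc}}

\paragraph{Proof of Lem.~\ref{lem:linear}.}
Let $\congl$ be the largest barbed bisimulation preserved by linear contexts. It is an equivalence, and it suffices to show that it is preserved by replication. Let $P\congl Q$. Let $\R$ consist of the pairs $(C[!\mu.P],C[!\mu.Q])$ with $C$ linear, and their converses. Related terms have the same barbs.

A reduction consumes one prefix. So a reduct of $C[!\mu.P]$ is $C'[!\mu.P]$ or $C'[P\mid{!\mu.P}]$, with $C'$ linear. The term $C[!\mu.Q]$ has the corresponding reduct $C'[!\mu.Q]$ or $C'[Q\mid{!\mu.Q}]$, and the latter is $\congl$-related to $C'[P\mid{!\mu.Q}]$. The same holds with $P$ and $Q$ exchanged.

Thus $M\R N$ and $M\to M'$ imply $N\to N'$ with $M'\R\congl N'$. By induction on the number of steps, the same holds for $\To$. Hence the composite ${\congl}{\R}{\congl}$ is a barbed bisimulation preserved by linear contexts, and ${!\mu.P}\congl{!\mu.Q}$. \hfill\qed

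\subsection{Proofs of Sec.~\ref{sec:lab}}

Every reduction needs a prefix naming the ambient that is entered, left or opened, and reduction never substitutes names. So \emph{a prefix belonging to a guest or to the context can never enter, leave or open an ambient named by a key}. We first determine what can happen to a port. In the next lemma, ``beside its box'' includes the case where the box is still guarded by $\Open\nm{go}$.

\begin{lemma}
\label{lem:port}
Once its carrier has been created, a port $\pi$ is always in one of three stages.
\begin{enumerate}
\item \emph{Waiting:} the carrier is $p_\pi[\In b_\pi.t[\Out p_\pi]\mid G]$, with $G$ a guest system, and lies beside its box.
\item \emph{Dead:} the carrier has been opened. Its thread lies beside the box, and neither of them will ever act.
\item \emph{Closed:} the carrier has entered the box. The prefixes $\Out p_\pi$, $\Open t$, $\mu$ and $\Out b_\pi$ become enabled in this order and cannot be disabled. They leave a parcel and one signal in the corridor.
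\end{enumerate}
\end{lemma}
\begin{proof}
A waiting carrier has no $\mathsf{open}$ thread. Guests may enter it, leave it and reduce inside it, but they never give it a thread. So it can only enter its box or be opened. Until it opens $t$, the box has no other thread and does not move. If the ambient enclosing the two is moved or opened, they remain siblings. The same applies to $k$ and the boxes $b_i$.

Suppose the carrier is opened. The released prefix $\In b_\pi$ needs an ambient $b_\pi$ that is a sibling of the enclosing ambient. The only one is a child of that ambient, so the prefix never fires. No $t$ then reaches the box.

Suppose the carrier enters the box. The box has only the thread $\Open t$, so the carrier cannot be opened there, and it has no thread left to move it. Guests cannot touch $t$ or $d$. The prefix $\mu$ is $\In k$ for a sibling of $k$, or $\Out r_i$ for a child of $r_i$. So the four steps are enabled in turn. After them the box contains only $\In r_\lambda$ and a guest system.
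\end{proof}

\paragraph{Proof of Lem.~\ref{lem:indep}.}
A parcel that is not at an input of the current site is named by a key, and its only thread is blocked. It therefore reduces on its own, without interacting with the room or with other parcels. Restrictions shared among parcels do not affect this, since the reducts of $\res nP$ are exactly the $\res nP'$ with $P\to P'$.

A run of $\nm{Room}(J)\mid S$ is thus an interleaving of a run of the room and its inputs with runs of the other parcels. This gives (1) and the first claim of (2). Reductions inside parcels can be placed at the start or at the end of such a run, which gives (3).

Distinct atoms have disjoint inputs. If each test can be completed from $S$, we can complete them in turn while keeping the other parcels idle. The converse follows from (3). \hfill\qed

\paragraph{Proof of Lem.~\ref{lem:conf}.}
The following invariant is preserved by reduction.
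\begin{itemize}
\item The threads of $k$ come from the controller, and start with $\Open d$ or $\Open q$.
\item The ambients in the corridor are rooms, boxes of closed ports, empty signals, empty tokens, and at most one term $\enc o$.
\item Guests occur only inside rooms and boxes.
\end{itemize}
Indeed, the corridor opens only empty ambients, so it acquires no guest thread. A room may acquire guest threads, but these cannot move it, because its parent and siblings have names unknown to guests. Its other movement threads are those of dead ports. Only boxes and signals leave a room, and only signals leave a box. Each token is consumed at most once, so a run follows one branch of the controller and releases at most one $\enc o$. Nothing else can leave $k$. This proves~(1).

The tokens and the ambient $w$ of a constant interact with nothing else in the corridor. So a constant $A$ behaves as the state $A$ whatever else is there, including an abandoned job. This proves (2), and shows that giving up in (4) yields a process bisimilar to~$A$.

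Call \emph{waste} a thread guarded by a consumed token, or a room that contains only a guest and whose inputs have been consumed. Waste never interacts with the rest and gives no barb, so erasing it preserves bisimilarity. This gives (3).

For (4), a pending state has no barb, since no $\enc o$ has been released, and it can always give up. Its token can otherwise be consumed only after $|J|$ signals. These all come from $J$, since earlier signals were consumed before $J$ started. A room produces no signal until it has opened all its inputs. By Lem.~\ref{lem:port}, a generator produces $|J|$ signals only if all its output ports have delivered their parcels. So when $\enc c$ is released, the room and the store have performed a run as in Def.~\ref{def:job}, and the room is waste. The resulting state is therefore bisimilar to $\cf{c,S'}$ with $S\job JS'$. Conversely, every run in Def.~\ref{def:job} can be performed in the corridor. \hfill\qed

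\paragraph{Proof of Prop.~\ref{prop:context}.}
We use two kinds of pairs. A \emph{loading pair} consists of a process
\[
\res{\tilde k}\big(L\mid k[\,L'\mid(\Open d.)^h\enc c\,]\big),\qquad 1\le h\le m,
\]
and the same process with $c'$ for $c$. Here $L$ and $L'$ hold the ports $1,\dots,m$, each at some point of a stage of Lem.~\ref{lem:port}, with $m-h$ of their signals consumed.

A \emph{sealed} process is a derivative of a running laboratory, with its component $o[\,]$ removed if one has been emitted. A \emph{sealed pair} consists of two bisimilar sealed processes.

All our notions are invariant under permutations of names, and we close both kinds of pairs under permutations. This accounts for $\alpha$-conversion when a context binds public names of the laboratory.

Let $\R$ be the symmetric relation of all $(C[X],C[Y])$, where $C$ is linear and $(X,Y)$ is a loading or sealed pair. It contains $(\nm{Lab}(c),\nm{Lab}(c'))$ and is preserved by linear contexts. Related terms have the same barbs. We check reductions. If the hole is under a prefix, only $C$ can reduce, and the step is copied. So assume it is not.

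\emph{Loading pairs.} The two terms differ only under a prefix, so each reduction of one is a reduction of the other. By Lem.~\ref{lem:port}, the results again form a loading pair in a common linear context, unless the last $\Open d$ has fired. Here an ambient that enters or leaves a carrier passes from the context to $L$ or back, and so do the guests of an opened carrier. When the last $\Open d$ fires, all $m$ seeds are in the corridor. Moving the restrictions they share into the context, we obtain $C'[\cf{c,S}]$ and $C'[\cf{c',S}]$ with $S$ initial. By hypothesis, this is a sealed pair in a common context.

\emph{Sealed pairs.} By Lem.~\ref{lem:conf}(1), the top-level ambients of $X$ are named by keys and have no movement threads. So a reduction of $C[X]$ is a reduction of $C$ alone, which is copied, or one of $X$ alone. There are two cases for the latter.
\begin{itemize}
\item Let $X\to X'$ without emission. Take $Y\To Y'$ with $Y'\approx X'$. If this run emits $o[\,]$, stop it just before the emission. By Lem.~\ref{lem:conf}(1), that state and $Y'$ are both bisimilar to $o$. Either way we obtain a sealed pair.
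\item Let $X\to o[\,]\mid X'$. Then $Y{\Downarrow_o}$, so $Y\To o[\,]\mid Y'$. The sealed processes $X'$ and $Y'$ have no weak barbs, so they are bisimilar. They lie in the common context $C[\,o[\,]\mid-\,]$.
\end{itemize}
Hence $\R$ is a barbed bisimulation, and Lem.~\ref{lem:linear} gives the first claim.

For the second, restrict $\R$ to finite terms. Only finite stores then arise, and all finite one-hole contexts are linear. \hfill\qed

\subsection{Proofs of Sec.~\ref{sec:struct}}

\paragraph{Proof of Prop.~\ref{prop:extract}.}
By (F1) and (F2), every $D_i$ is nonempty. So elements of distinct sorts can always be extended to a tuple. By Lem.~\ref{lem:indep}(2), $\nm{val}(\alpha,\bar u)$ depends only on those $u_i$ for which $x_i$ occurs in $\alpha$. For $u\in D_i$ and $u'\in D_j$ with $i\neq j$, write $u\mathrel Eu'$ if $1\in\nm{val}(x_i{=}x_j,\,u\mid u')$.

\emph{Step 1: tests have unique answers.}
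Suppose $x_i$ occurs in $\alpha$ and $x_j$ does not. Let $\beta$ be $\alpha$ with $x_j$ in place of $x_i$. We claim that
\begin{equation}
\label{eq:subst}
u_i\mathrel Eu_j\quad\text{implies that }\nm{val}(\alpha,\bar u)\text{ and }\nm{val}(\beta,\bar u)\text{ are the same singleton.}
\end{equation}
Both sets are nonempty by (F3). Take any $e\in\nm{val}(\alpha,\bar u)$ and $e'\in\nm{val}(\beta,\bar u)$. The atoms $\alpha$, $\beta$ and $x_i{=}x_j$ are distinct. By (F3), the values $e,e',1$ for them extend to a diagram as in (F4). That diagram is consistent, so $e=e'$. This proves the claim.

Given $\alpha$ and $\bar u$, some variable $x_j$ is missing from $\alpha$. By (F2) we can change $u_j$ so that $u_i\mathrel Eu_j$, without changing $\nm{val}(\alpha,\bar u)$. Hence every $\nm{val}(\alpha,\bar u)$ is a singleton. So each tuple has a unique diagram $\Delta_{\bar u}$, which is consistent. In particular, $E$ is symmetric, and it is transitive on elements of three distinct sorts.

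\emph{Step 2: the domain.}
Let $\sim$ be the equivalence generated by $E$ on the disjoint union of the $D_i$. The domain is the set of its classes $[u]$. By (F2), applied once or twice, each class meets $D(z')$ whenever $z_j\To z'$, for every $j$. This is item (2).

We show that $u\sim u'$ implies $u\mathrel Eu'$ when the sorts differ. Take a shortest $E$-path from $u$ to $u'$. No three consecutive members have three distinct sorts, so the path alternates between two sorts. Choose $u^*$ of a third sort with $u\mathrel Eu^*$. By transitivity on distinct sorts, each member of the path in turn is $E$-related to $u^*$. So $u\mathrel Eu^*\mathrel Eu'$, and hence $u\mathrel Eu'$.

If $u\To u'$, choose $u^*$ with $u'\mathrel Eu^*$. By Lem.~\ref{lem:indep}(3) also $u\mathrel Eu^*$. This gives item (3).

\emph{Step 3: diagrams depend only on classes.}
Let $\bar u'$ come from $\bar u$ by replacing $u_i$ with $u_i'\sim u_i$, and let $\alpha$ contain $x_i$. Take $x_j$ and $\beta$ as in Step 1. We may assume that $u_j$ lies in the class of $u_i$, as this does not affect $\alpha$. By Step 2 and \eqref{eq:subst}, and since $x_i$ does not occur in $\beta$,
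\[
\Delta_{\bar u}(\alpha)=\Delta_{\bar u}(\beta)=\Delta_{\bar u'}(\beta)=\Delta_{\bar u'}(\alpha).
\]
So each $m$-tuple $\bar a$ of classes has a consistent diagram $\Delta_{\bar a}$. By Step 2, $\Delta_{\bar a}(x_i{=}x_j)=1$ exactly when $a_i=a_j$.

\emph{Step 4: the relations.}
For a symbol $R$ of arity $h$, let $R(a_1,\dots,a_h)$ hold in $\A_S$ if $\Delta_{\bar a}(R(x_1,\dots,x_h))=1$. The other coordinates of $\bar a$ are irrelevant.

Consider any atom $\alpha=R(x_{i_1},\dots,x_{i_h})$ and any $\bar a$. Since $m\ge3h$, there are distinct indices $j_1,\dots,j_h$ outside $\{1,\dots,h,i_1,\dots,i_h\}$. Write $a_{i_1},\dots,a_{i_h}$ into the coordinates $j_1,\dots,j_h$. The value of $\alpha$ does not change, and by consistency it now equals that of $R(x_{j_1},\dots,x_{j_h})$. Next write the same classes into the coordinates $1,\dots,h$. The latter value does not change, and it now equals that of $R(x_1,\dots,x_h)$. This proves item (1).

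\emph{Step 5: computability.}
The sets $D_i$ and the conditions $e\in\nm{val}(\alpha,\bar u)$ are computably enumerable, because $\To$ is. Exactly one of the two values of $e$ satisfies the condition, so $\Delta_{\bar u}$ can be computed from $\bar u$. Given an element, a search finds an equivalent element of any prescribed sort. An enumeration of the union of the $D_i$ therefore gives a map from $\mathbb N$ onto the domain under which equality and the relations are decidable.

If $S$ is finite, then $\nm{Room}(\gen i)\mid z_i$ has finitely many derivatives. So each $D_i$ is finite, and so is $\A_S$. \hfill\qed

\paragraph{Proof of Prop.~\ref{prop:realise}.}
We run register programs as threads of a room. A register $y$ has its own public names $s_y$ and $\nm{zero}_y$. Each port $i\alpha$ also serves as a register, using the name $s_{i\alpha}$ of that port. The content $h$ of register $y$ is represented by the numeral $N^h_y$:
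\[
W_y(n)={!\In s_y.\,\nm{ack}[\Out n]},\qquad
N_y^0=\nm{zero}_y[W_y(\nm{zero}_y)],\qquad
N_y^{h+1}=s_y[W_y(s_y)\mid N_y^h].
\]
Control at label $l$ is represented by $l[\,]$. An instruction from $l$ to $l'$ is the thread $!\Open l.B$, where $B$ is as follows:
\[
\begin{array}{ll}
\text{increment }y& s_y[\,\Open\nm{ack}.(W_y(s_y)\mid l'[\Out s_y])\,]\\[2pt]
\text{decrement }y& \Open s_y.\,l'[\,]\\[2pt]
\text{check }y=0& \Open\nm{zero}_y.(N_y^0\mid l'[\,])\\[2pt]
\text{send port }y& s_y[\,\Open\nm{ack}.\,\In p_y.(H_y\mid l'[\Out s_y.\Out p_y])\,].
\end{array}
\]
The payload $H_y$ is given below. Several instructions may share a source label. A program consists of its instructions and a thread $\Open\nm{run}.(l_0[\,]\mid\prod_yN_y^0)$, where $y$ ranges over its registers other than inputs. Different programs use different labels, apart from the final labels $\nm{go}$, $v_0$ and $v_1$, which have no instructions.

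\emph{The instructions.}
Between instructions no numeral of register $y$, at any depth, has a sibling $s_y$. So all threads $W_y$ are blocked. An increment creates such a sibling for the outermost numeral. The numeral enters it and releases $\nm{ack}$, which is opened, and then $l'$ comes out. No other order is possible, and the result is $N_y^{h+1}\mid l'[\,]$. In the same way, a send leaves $s_y[N_y^h\mid H_y]$ in the carrier $p_y$, and $l'[\,]$ in the room.

A decrement blocks on zero, and a zero check blocks on a positive value. Otherwise they have the intended effect, and leave a thread $W_y$ in the room. That thread is blocked for ever, because a room has no public sibling. A conditional is thus a decrement and a zero check with the same source label; the wrong choice never reaches a final label.

\emph{The programs.}
Let $h\mapsto a_h$ present $\A$ computably. For each atom $\alpha$, take a register machine whose input registers are the inputs of site $\alpha$. It halts at $v_1$ if $\alpha$ holds of the elements presented by the inputs, and at $v_0$ otherwise. Its program is the payload of the first input of $\alpha$. The other payloads are $\nil$.

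The guest $G_i$ is the following program, whose registers are the ports $i\alpha$. At $l_0$ it either increments every register once and returns to $l_0$, or sends every register and goes to $\nm{go}$.

\emph{The jobs.}
The seed $z_i=b_i[p_i[s_i[G_i]]\mid\In r_i]$ is irreducible. In $\nm{Room}(\gen i)$, the prefixes $\get i$ release $G_i$, and $\nm{run}[\,]$ starts it. The carriers cannot leave before $\nm{go}$ is opened, since their boxes do not yet exist. So $D_i$ consists exactly of the irreducible elements
\[
u_i^h=\textstyle\prod_\alpha b_{i\alpha}\big[\,p_{i\alpha}[s_{i\alpha}[N^h_{i\alpha}\mid H_{i\alpha}]]\mid\In r_\alpha\,\big]\qquad(h\in\mathbb N).
\]
In a test of $\alpha$, the $\mathsf{get}$ prefixes release the numerals and the program for $\alpha$, which then starts. Hence the only member of $\nm{val}(\alpha,\,u_1^{h_1}\mid\dots\mid u_m^{h_m})$ is the truth value of $\alpha$ at $a_{h_1},\dots,a_{h_m}$. Conditions (F1)--(F4) follow, and $[u_i^h]\mapsto a_h$ is an isomorphism from $\A_S$ to $\A$.

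\emph{Finite structures.}
If $\A$ is finite, unroll the loop of $G_i$ a fixed number of times, enough for every element of $\A$ to be generated. The generators, and the tests on their results, then have finitely many runs, all finite. Let $\ell$ bound the number of reductions used to generate a tuple and test an atom on it. Replace each replicated thread $!\mu.P$, innermost first, by $\ell+1$ parallel copies of $\mu.P$. No run exhausts these copies, so the runs correspond step by step to the original ones. The new guests are finite. \hfill\qed

\end{document}
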